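\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\IF}{({\cal I},{\cal F})}

\title{Partitioning planar graphs without $3$- and $5$-cycles\\ into an independent set and a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\IF$-partition of a graph splits its vertices into an independent set and a set inducing a forest. Triangle-free planar graphs are conjectured to have such a partition, which would strengthen Gr\"otzsch's theorem. Borodin and Glebov proved this for those with no $4$-cycle. We prove it for those with no $5$-cycle, with no restriction on the even cycles. That is, every planar graph of odd girth at least $7$ has an $\IF$-partition.
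\end{abstract}

\section{Introduction}

Graphs are finite and, except for plane duals, simple.

Given two classes of graphs ${\cal G}_1$ and ${\cal G}_2$, a \emph{$({\cal G}_1,{\cal G}_2)$-partition} of a graph $G$ is a partition $(V_1,V_2)$ of $V(G)$ with $G[V_1]\in{\cal G}_1$ and $G[V_2]\in{\cal G}_2$. We write:
\begin{itemize}
\item ${\cal I}$ for the edgeless graphs,
\item ${\cal F}$ for the forests,
\item ${\cal F}_d$ for the forests in which all degrees are at most $d$.
\end{itemize}
Graphs with an $\IF$-partition are also called \emph{near-bipartite}. The \emph{girth} of a graph is the minimum length of a cycle, and its \emph{odd girth} is the minimum length of an odd cycle. Each is infinite if there is no such cycle.

Gr\"otzsch~\cite{Gr} proved that triangle-free planar graphs are $3$-colourable. An $\IF$-partition gives a $3$-colouring in which two of the colours together induce no cycle. In 2001, Borodin and Glebov~\cite{BG} found such a partition in every planar graph of girth at least $5$. For larger girth the forest can be restricted further. Dross, Montassier and Pinlou~\cite{DMP} obtained an $({\cal I},{\cal F}_5)$-partition for girth at least $7$, and Cranston and Yancey~\cite{CY2} bounded the order of the trees. For girth $6$ no bound on the degree is possible~\cite{BIMOR}.

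The main open problem is whether $4$-cycles have to be excluded at all. It was raised by Kawarabayashi and Thomassen~\cite{KT}, and again by Dross, Montassier and Pinlou~\cite{DMP2}.

\begin{conj}\label{conj}
Every triangle-free planar graph admits an $\IF$-partition.
\end{conj}

Triangle-free planar graphs have an $({\cal F}_5,{\cal F})$-partition~\cite{DMP2}, and even an $({\cal F}_3,{\cal F})$-partition~\cite{FS}. An $\IF$-partition is known for several classes of planar graphs without $4$-cycles~\cite{HYZ,KLJ,LY}. Through weak degeneracy, it is also known for triangle-free planar graphs in which no $4$-cycle shares an edge with another cycle of length at most $5$ (see~\cite{Han,Wang}). Cranston and Yancey~\cite{CY} obtained one when every subgraph on $n$ vertices has at most $(8n+4)/5$ edges and finitely many subgraphs are excluded. None of these results on $\IF$-partitions covers graphs in which almost all faces have length $4$.

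Our main result allows any arrangement of even cycles.

\begin{theo}\label{t-main}
Every planar graph with no cycle of length $3$ or $5$ admits an $\IF$-partition.
\end{theo}

Conjecture~\ref{conj} asks for odd girth at least $5$, and Theorem~\ref{t-main} gives the next value, $7$. The conjecture itself remains open. To our knowledge, no bound on the odd girth, however large, was previously known to suffice. Table~\ref{tab} places the theorem among the earlier results.

In Theorem~\ref{t-main}, the class ${\cal F}$ cannot be replaced by any ${\cal F}_d$, whatever the odd girth. Take a long odd cycle, and join the ends of each of its edges by $2d+1$ new paths of length $3$. Some edge $xy$ of the cycle has both ends in the forest. Each new path between $x$ and $y$ gives one of them a neighbour in the forest, so one of them has more than $d$ such neighbours.

A \emph{$3$-colouring} of a graph with edge signs $s(uv)\in\{-1,1\}$ is a map $\varphi$ from its vertices to $\{-1,0,1\}$ such that $\varphi(u)\ne s(uv)\varphi(v)$ for every edge $uv$. M\'a\v{c}ajov\'a, Raspaud and \v{S}koviera~\cite{MRS} deduced from~\cite{BG} that signed planar graphs of girth at least $5$ are $3$-colourable, by using $0$ on the independent set and $\pm1$ on the forest. Their argument now gives:

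\begin{cor}
Every signed planar graph with no cycle of length $3$ or $5$ is $3$-colourable.
\end{cor}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Planar graphs with & Vertex-partitions & References\\ \hline
no $3$-cycle & $3$-colouring & Gr\"otzsch~\cite{Gr}\\
 & $({\cal F}_3,{\cal F})$ & Feghali and \v{S}\'amal~\cite{FS}\\
 & $\IF$ & Open (Conjecture~\ref{conj})\\ \hline
no $3$- or $4$-cycle & $\IF$ & Borodin and Glebov~\cite{BG}\\ \hline
no $3$- or $5$-cycle & $\IF$ & Theorem~\ref{t-main}\\ \hline
girth at least $7$ & $({\cal I},{\cal F}_5)$ & Dross, Montassier and Pinlou~\cite{DMP}\\ \hline
\end{tabular}
\caption{Partitions of triangle-free planar graphs.}\label{tab}
\end{table}

For proper colourings, one removes a $4$-face by identifying two opposite vertices, as in proofs of Gr\"otzsch's theorem and in the folding lemma of Klostermeyer and Zhang~\cite{KZ}. This fails for $\IF$-partitions, because undoing the identification may create a cycle in the forest. We fold the $4$-faces all the same, but we record each fold, and we allow identified vertices to end up in different parts. Section~\ref{s-main} reduces Theorem~\ref{t-main} in this way to a statement about sparse graphs, Lemma~\ref{l-core}. Section~\ref{s-core} proves that lemma by the potential method, as developed in~\cite{BK,KY,CY}.

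\section{Proof of Theorem~\ref{t-main}}\label{s-main}

Suppose the theorem is false. Among the counterexamples with the fewest vertices, let $G$ have the most edges, and embed $G$ in the sphere. Then $G$ is connected and is not bipartite. Its minimum degree is at least $3$: a vertex of degree at most $2$ can be added to a partition $(I,F)$ of the other vertices, in $F$ if it has a neighbour in $I$ and in $I$ otherwise.

The first two lemmas are variants of the folding lemma~\cite{KZ}. They use two standard facts. In a graph of odd girth at least $7$, every odd closed walk has length at least $7$. In a plane graph, two paths whose ends alternate around a facial cycle have a common vertex.

\begin{lemm}\label{l-six}
The graph $G$ has no face of length $6$.
\end{lemm}

\begin{proof}
Such a face is bounded by a cycle $v_0\ldots v_5$, since $G$ has no triangle and no vertex of degree $1$. At most one of the three pairs $\{v_i,v_{i+3}\}$ is an edge.

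Also, at most one of them is joined by a path of length $2$ or $4$. Otherwise, we may assume that such paths $P$ and $Q$ go from $v_0$ to $v_3$ and from $v_1$ to $v_4$. Split them at a common vertex into $P_1P_2$ and $Q_1Q_2$. If $|P_1|+|Q_1|$ is even, close $P_1\cup Q_1$ with $v_0v_1$ and $P_2\cup Q_2$ with $v_3v_4$. If it is odd, close $P_1\cup Q_2$ with $v_4v_5v_0$ and $P_2\cup Q_1$ with $v_1v_2v_3$. We get two odd closed walks of total length at most $12$, which is impossible.

So one of the pairs can be joined by a new edge inside the face without creating a $3$- or $5$-cycle. This contradicts the choice of $G$.
\end{proof}

To \emph{fold} a $4$-face $uxvy$ \emph{at $\{x,y\}$} is to identify $x$ and $y$ across the face, and to merge $ux$ with $uy$ and $vx$ with $vy$. The other faces keep their lengths.

\begin{lemm}\label{l-fold}
Let $uxvy$ be a facial cycle of a plane graph of odd girth at least $7$. One of its two folds gives a simple graph of odd girth at least $7$.
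\end{lemm}

\begin{proof}
Suppose both folds fail. Then there are paths $P$ from $x$ to $y$ and $Q$ from $u$ to $v$, each of which either has odd length at most $5$, or has length $2$ and its middle vertex off the face. These paths meet.

If both are odd, split them at a common vertex and pair the parts of equal parity. Closing each pair with an edge of the face gives two odd closed walks of total length at most $12$. If both have length $2$, their common middle vertex forms a triangle with $u$ and $x$.

So we may assume that $P=xwy$ and that $Q$ is odd. Split $Q$ at a vertex of $P$. If this vertex is $x$ or $y$, close the even part of $Q$ with one edge of the face. If it is $w$, the odd part of $Q$ has length at most $3$, and we close it with two edges through $x$. Either way we get an odd closed walk of length at most $5$, a contradiction.
\end{proof}

Starting from $G$, apply Lemma~\ref{l-fold} as long as there is a $4$-face. The graph stays connected, simple and non-bipartite, so its $4$-faces are bounded by cycles. Let $S$ be the final graph. It has odd girth at least $7$, and by Lemma~\ref{l-six} all its faces have length at least $7$.

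By Euler's formula, a plane graph with $n\ge1$ vertices and $m$ edges satisfies
\begin{equation}\label{e-euler}
7n-5m\ \ge\ 14+\sum_{f}(|f|-7),
\end{equation}
where $|f|$ is the length of the face $f$. In particular, for every face $f$,
\begin{equation}\label{e-girth}
7n-5m\ \ge\ 7+|f|\qquad\text{if the girth is at least $7$.}
\end{equation}

\begin{lemm}\label{l-K}
There is a partition $(K,R)$ of $V(S)$ with $K\neq\emptyset$ such that $S[K]$ has girth at least $7$, the set $R$ lies in one face of $S[K]$, and for every $X\subseteq K$ at most $\frac75|X|$ edges have one end in $X$ and the other in $X\cup R$.
\end{lemm}

\begin{proof}
If $S$ has girth at least $7$, take $K=V(S)$ and use~\eqref{e-girth}. Otherwise, let $D$ be an inclusion-minimal closed disc bounded by a cycle $Z$ of length at most $6$. All other cycles in $D$ have length at least $7$. As $D$ is not a face, the set $K$ of vertices in its interior is non-empty.

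Only the last property needs proof. Apply~\eqref{e-euler} to the graph formed by $Z$, $X$ and the $k$ edges to be counted. At most two of its faces have all of $Z$ in their boundary, and the others have length at least $7$. Thus $7(|X|+|Z|)-5(k+|Z|)\ge14+2(|Z|-7)$, that is, $7|X|\ge5k$.
\end{proof}

\subsection*{Regions and cores}

We record the folds in the dual. In each face of $G$ that was folded, draw the diagonal between the two corners that were identified. Every fold identifies two distinct vertices, so these diagonals form a spanning forest whose trees correspond to the vertices of $S$.

Consider the dual of $G$ with the diagonals added (Figure~\ref{fig}, left). Its faces are the vertices of $G$, and we call them \emph{pieces}. An edge dual to an edge of $G$ is a \emph{segment}, and an edge dual to a diagonal is a \emph{chord}. Each end of a chord is incident with two segments and with no other chord. Deleting the chords and suppressing their ends gives the dual of $S$.

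Hence we may view each edge of $S$ as a \emph{wall}, that is, an arc made of consecutive segments, without its two endpoints. We view each vertex $v$ of $S$ as a \emph{region}, that is, a disc whose boundary circle runs once along each wall at $v$. The chords of $v$ are pairwise disjoint and divide $v$ into pieces. These pieces are the nodes of a tree whose edges are the chords. A point on the boundary of $v$ is always taken on the side of $v$. If an end of a chord of $v$ lies on the wall $uv$, then it \emph{faces} a single piece of $u$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray] (-1.1,0)--(0,1.1)--(1.1,0)--(0,-1.1)--cycle;
\node[left] at (-1.1,0) {$x$}; \node[right] at (1.1,0) {$y$};
\node[above] at (0,1.1) {$u$}; \node[below] at (0,-1.1) {$v$};
\draw[thick] (-1.1,1)--(0,0.35)--(1.1,1);
\draw[thick] (-1.1,-1)--(0,-0.35)--(1.1,-1);
\draw[thick,dashed] (0,0.35)--(0,-0.35);
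\fill (0,0.35) circle (1.5pt); \fill (0,-0.35) circle (1.5pt);
\begin{scope}[xshift=3.5cm,yshift=-1cm]
\draw[thick] (0,0) rectangle (6,2);
\draw[thick,dashed] (0,1.3) to[bend left] (1.8,0);
\draw[thick,dashed] (0,0.6) to[bend left] (0.9,0);
\draw[thick,dashed] (6,1.3) to[bend right] (4.2,0);
\fill (3,2) circle (2pt); \node[above] at (3,2) {$r$};
\node at (3,1) {$\Omega$};
\node[below] at (0.9,0) {flank}; \node[below] at (3,0) {$\lambda(e)$};
\node[below] at (5.1,0) {flank};
\end{scope}
\end{tikzpicture}
\caption{Left: a face folded at $\{x,y\}$, with its four segments and its chord (dashed). Right: the notation of Section~\ref{s-core}, in a region whose bottom side is the wall $e$.}\label{fig}
\end{figure}

An \emph{instance} consists of:
\begin{itemize}
\item a subgraph $H$ of $S[K]$, whose edges are called the \emph{open} walls;
\item a set of \emph{blocked} vertices of $H$;
\item for each $v\in V(H)$, two finite sets of points on the boundary of $v$, off the open walls: the \emph{marks}, which are ends of chords of $v$, and the \emph{anchors}, which are not.
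\end{itemize}
Informally, a blocked region must go entirely into the independent set, and a piece with an anchor must go into the forest. A mark says that the piece it faces may be in the forest.

A chord of $v\in V(H)$ is \emph{live} if its ends lie on distinct walls, and each end is a mark or lies on an open wall. Cut $v$ along its live chords, and let $a(v)$ be the number of parts that contain an anchor. The \emph{gaps} of $v$ are the components of its boundary once the open walls and the anchors are removed. Let $g(v)$ be the number of gaps that contain a mark. Let $b(v)=1$ if $v$ is blocked, and $b(v)=0$ otherwise. The \emph{weight} of $v$ and the \emph{potential} of $X\subseteq V(H)$ are
\[
w(v)=7-g(v)-3a(v)-5b(v),\qquad \rho(X)=\sum_{v\in X}w(v)-5|E(H[X])|.
\]
A vertex is \emph{free} if it is not blocked and has no anchor. The instance is \emph{valid} if:
\begin{itemize}
\item[(V1)] $\rho(X)\ge0$ for every $X\subseteq V(H)$;
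\item[(V2)] the subgraph of $H$ induced by the free vertices has a face that contains all the other vertices of $H$, and the interior of every edge of $S$ whose wall carries a mark.
\end{itemize}

A \emph{core} of $v$ is a set of pieces of $v$ that is empty or forms a subtree. A chord is \emph{inside} the core if both its incident pieces belong to the core, and \emph{bounds} the core if exactly one does. Suppose a core $C(v)$ is given for each $v\in V(H)$. An end of a chord of $v$ is \emph{hot} if it is a mark, or if it lies on an open wall $uv$ and faces $C(u)$. The cores form a \emph{solution} if:
\begin{itemize}
\item[(S1)] every chord that bounds a core is live;
\item[(S2)] each $C(v)$ contains the anchors of $v$ and is empty if $v$ is blocked, and every segment of an open wall has a core on at least one side;
\item[(S3)] no live chord inside a core has two hot ends;
\item[(S4)] the open walls that have a segment with cores on both sides form a forest in $H$.
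\end{itemize}

\begin{obs}\label{o-int}
In a solution, the segments of a wall that border $C(v)$ are consecutive. If there are any, each end of this interval is an endpoint of the wall or an end of a live chord of $v$. In particular, a wall that is not open and carries no mark of $v$ borders $C(v)$ entirely or not at all.
\end{obs}

Indeed, if these segments were not consecutive, a chord bounding $C(v)$ would have both ends on the wall, contrary to (S1). The rest also follows from (S1).

The following lemma is proved in Section~\ref{s-core}.

\begin{lemm}\label{l-core}
Every valid instance has a solution.
\end{lemm}

\subsection*{Unfolding procedure}

Condition (S3) ignores chords with both ends on the same wall. The next lemma will deal with them.

\begin{lemm}\label{l-bip}
Let $zz'$ be an edge of a planar bipartite graph $B$. There is a set $J$ of vertices containing $z$ and $z'$ such that $zz'$ is the only edge of $B[J]$, and $B-J$ is a forest.
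\end{lemm}

\begin{proof}
We use induction on $|V(B)|$. Embed $B$ and add edges until any two vertices of opposite classes on a common face are adjacent. Suppose some vertex $y\ne z$ of the class of $z$ shares a face with $z$ and is not adjacent to $z'$. Then identify $y$ with $z$, remove parallel edges, apply induction, and add $y$ to $J$. The same works with $z$ and $z'$ exchanged.

So we may assume that every vertex sharing a face with $z$ or $z'$ is adjacent to one of them. If $B-\{z,z'\}$ has a cycle, then it has one in the boundary of its face containing $zz'$. The vertices of that cycle are adjacent alternately to $z$ and to $z'$. With the edge $zz'$, this gives a subdivision of $K_{3,3}$, which is impossible. Thus $J=\{z,z'\}$ works.
\end{proof}

We now build an $\IF$-partition of $G$ in three steps. In the first two we \emph{cut} some chords. The cut chords divide the regions into \emph{cells}. Let $\Gamma$ be the simple graph on the cells in which two cells are adjacent if they share a segment.

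\medskip\noindent\emph{Step 1.} In the regions of $R$, cut every chord whose two ends lie on walls of $S[R]$. The cells of these regions induce a planar subgraph of $\Gamma$. It has a homomorphism to $S$, so its odd girth is at least $7$. It has fewer vertices than $G$, since $K\ne\emptyset$. Take an $\IF$-partition $(I,F)$ of it.

\medskip\noindent\emph{Step 2.} Form an instance with $H=S[K]$ and no marks. Each wall $uv$ with $u\in R$ and $v\in K$ borders a single cell of $u$. If this cell is in $F$, block $v$. Otherwise, give $v$ an anchor on this wall. Each such wall lowers $w(v)$ by at most $5$, so the instance is valid by Lemma~\ref{l-K}.

Take a solution and cut the chords that bound cores. Put the non-empty cores in $F$, and the other cells of the regions of $K$ in $I$. By Observation~\ref{o-int}, every segment between $R$ and $K$ has $I$ on one side and $F$ on the other. So, by (S2) and (S4), $(I,F)$ is now an $\IF$-partition of $\Gamma$.

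If $\alpha\beta$ is an edge of the forest $\Gamma[F]$, then all segments common to $\alpha$ and $\beta$ lie on one wall, because $S$ is simple. The smallest interval of this wall containing them is the \emph{span} of $\alpha\beta$. Two cells of a region cannot alternate along its boundary. Hence two spans with a common segment are nested, and the inclusion-maximal spans have no common segments. We claim that
\begin{equation}\label{e-star}
\text{no uncut chord has its ends in the interiors of two distinct maximal spans.}
\end{equation}
In a region of $R$, an uncut chord has an end on a wall between $R$ and $K$, and such a wall contains no span. By Observation~\ref{o-int}, a wall of $S[K]$ contains at most one span, and all segments of that span have cores on both sides. So in a region of $K$, a chord violating~\eqref{e-star} would be live, inside the core, and hot at both ends, contrary to (S3).

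\medskip\noindent\emph{Step 3.} Put each piece in the same part as its cell. We modify this partition of $V(G)$ along each maximal span $\sigma$, say the span of $\alpha\beta$.

Let $B_\sigma$ be the bipartite subgraph of $G$ formed by the edges dual to the segments of $\sigma$. A piece of $B_\sigma$ is \emph{hidden} if it is enclosed between $\sigma$ and a chord with both ends in the interior of $\sigma$. Otherwise it is \emph{visible}. All segments of a hidden piece lie in $\sigma$. Every visible piece belongs to $\alpha$ or $\beta$, since a cut chord separating it from the first and last segments of $\sigma$ would hide it.

Add to $B_\sigma$ an edge $zz'$. Join $z$ to the visible pieces on one side of $\sigma$, and $z'$ to those on the other side. The result is bipartite, and it is planar. To see this, draw $\sigma$ horizontally, the chords with two ends in its interior as semicircles, and those with one such end as vertical rays. The visible pieces are then the unbounded ones, so $z$ can be placed above the drawing and $z'$ below it.

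Lemma~\ref{l-bip} gives an $\IF$-partition of $B_\sigma$ with every visible piece in the forest. Reassign the hidden pieces accordingly. The changes made for different maximal spans do not interfere. The set $I$ is still independent, every edge of $G[F]$ lies in some $B_\sigma$, and no $B_\sigma$ contains a cycle of $G[F]$.

\medskip
Suppose $G[F]$ contains a cycle $Z$. Call a piece of $Z$ a \emph{switch} if its two edges in $Z$ belong to distinct maximal spans. A switch is visible for both spans, so its cell is a common end of the two corresponding edges of $\Gamma[F]$.

Choose a cell $\alpha$ containing a switch, and let $p_1,\ldots,p_k$ be the switches in $\alpha$, in cyclic order along $Z$. Between $p_i$ and $p_{i+1}$, the cycle changes span only at cells other than $\alpha$. As $\Gamma[F]$ is a forest, it leaves $p_i$ and reaches $p_{i+1}$ through the same maximal span $\sigma_i$. We have $\sigma_{i-1}\ne\sigma_i$, so $k\ge2$.

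In the tree of pieces of $\alpha$, let $T_i$ be the path from $p_i$ to $p_{i+1}$. Each chord of $T_i$ is uncut and separates two segments of $\sigma_i$, so it has an end in the interior of $\sigma_i$. The walk $T_1\cdots T_k$ is closed and lies in a tree, so two consecutive paths share a chord. This contradicts~\eqref{e-star}.

Thus $(I,F)$ is an $\IF$-partition of $G$. This contradiction proves Theorem~\ref{t-main}, assuming Lemma~\ref{l-core}.

\section{Proof of Lemma~\ref{l-core}}\label{s-core}

Suppose the lemma is false, and take a valid instance with no solution such that $|V(H)|+|E(H)|$ is minimum. Let $f$ be a face as in (V2). A vertex of $H$ is \emph{outer} if it lies in $f$ or on its boundary. The non-free vertices, their neighbours and the vertices with a mark are all outer. We write $m(X,Y)$ for the number of open walls between disjoint sets $X$ and $Y$, and $X+v$ for $X\cup\{v\}$.

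We will form smaller instances by deleting vertices and edges of $H$, blocking vertices, and placing anchors or marks on walls that are no longer open. These operations create no new live chord. Compared with the original instance, they affect the weight of a vertex as follows:
\begin{itemize}
\item deletions do not lower it;
\item blocking lowers it by at most $5$;
\item a new anchor lowers it by at most $3$, and not at all if no live chord separates this anchor from some old anchor;
\item new marks that lie in a single gap lower it by at most $1$.
\end{itemize}
In every case below, the graph of free vertices can only shrink. Moreover, each new non-free vertex and each newly marked edge is linked to $f$ through vertices that are deleted or non-free. So (V2) is preserved, and we only check (V1).

The \emph{restriction} to $X\subseteq V(H)$ is the valid instance obtained by deleting the vertices outside $X$. Suppose we have a solution of it. The \emph{residual instance} is defined on $H-X$ as follows. For each open wall $xy$ with $x\in X$ and $y\notin X$, block $y$ if the wall borders $C(x)$, and otherwise give $y$ an anchor on this wall.

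Suppose the residual instance also has a solution. By Observation~\ref{o-int}, each segment of these walls then has a core on exactly one side. In particular, no chord inside a core has a hot end on them. So the two solutions together solve the original instance. The potential $\rho'$ of the residual instance satisfies
\begin{align}
\rho'(Y)&\ge\rho(Y)-5m(X,Y)=\rho(X\cup Y)-\rho(X),\label{e-res}\\
\rho'(Y)&\ge\rho(Y)-3m(X,Y)\qquad\text{if all cores in $X$ are empty.}\label{e-resI}
\end{align}

\begin{lemm}\label{l-gap}
If $X\subsetneq V(H)$ induces a connected graph and contains an outer vertex, then some superset of $X$ has smaller potential. Moreover, every non-empty proper subset of $V(H)$ has potential at least $1$.
\end{lemm}

\begin{proof}
Solve the restriction to $X$, by minimality. If no superset of $X$ has smaller potential, then the residual instance is valid by~\eqref{e-res}. It has a solution too, a contradiction.

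If a non-empty proper subset has potential $0$, then so does each of its components. By the first part, such a component has no outer vertex. So all its vertices have weight $7$, which contradicts~\eqref{e-girth}.
\end{proof}

\begin{lemm}\label{l-block}
No vertex is blocked.
\end{lemm}

\begin{proof}
A blocked vertex $v$ has $0\le w(v)\le2$, and hence no anchor. Set $C(v)=\emptyset$. If $v\notin Y$ and $k=m(v,Y)\ge1$, then $\rho(Y+v)\ge0$ gives $\rho(Y)\ge5k-2\ge3k$. So the residual instance is valid by~\eqref{e-resI}, a contradiction.
\end{proof}

\begin{lemm}\label{l-anchor}
The minimal counterexample can be chosen to have an anchor.
\end{lemm}

\begin{proof}
Suppose there is no anchor. Then all vertices are free. Let $u$ be a vertex on the boundary of $f$. Among the sets containing $u$, choose $X$ of minimum potential, and inclusion-minimal subject to this. By (V1), $H[X]$ is connected, so $X=V(H)$ by Lemma~\ref{l-gap}.

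If $H$ has only one vertex, the empty core is a solution. So $H$ has an edge, and the gaps correspond to the angles of the plane graph $H$. By (V2), every gap containing a mark is an angle of $f$. Thus $\sum_v g(v)\le|f|$, and~\eqref{e-girth} gives $\rho(V(H))\ge7$. Hence every set containing $u$ has potential at least $7$.

Give $u$ an anchor at an endpoint of one of its open walls. This splits no gap, so it lowers $w(u)$ by exactly $3$. The new instance is valid and has the same size. It has no solution, since any solution would also solve the old one.
\end{proof}

Fix a vertex $v$ with an anchor $r$. Note that $w(v)\le4$. Cut $v$ along its live chords, and let $\Omega$ be the part containing $r$. An open wall $e$ is \emph{exposed} if some of its segments border $\Omega$. As in Observation~\ref{o-int}, these segments form an interval, which we denote by $\lambda(e)$. The rest of $e$ consists of at most two intervals, the \emph{flanks} of $e$. Each flank meets $\lambda(e)$ at an end of a chord bounding $\Omega$ (Figure~\ref{fig}, right). Each end of a chord bounding $\Omega$ is a mark or lies on an exposed wall.

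\begin{lemm}\label{l-exp}
There is an exposed wall.
\end{lemm}

\begin{proof}
Suppose first that $v$ has no open wall. By (V1) and Lemma~\ref{l-gap}, $V(H)=\{v\}$. Both ends of every live chord are marks. If such a chord separated two anchors, then $a(v)\ge2$ and $g(v)\ge2$, so $w(v)<0$. Hence all anchors are in $\Omega$, and $C(v)=\Omega$ is a solution, a contradiction.

So $v$ has an open wall $e=vc$. Suppose no wall is exposed. Then $e$ is separated from $r$ by a chord $\gamma$ bounding $\Omega$, and both ends of $\gamma$ are marks. They lie in distinct gaps, so $w(v)\le2$. Therefore every set containing $c$ but not $v$ has potential at least $3$.

Delete $e$ from $H$ and give $c$ an anchor on $e$. The new instance is valid, so it has a solution. In it, all of $e$ borders $C(c)$. The core $C(v)$ contains $r$, and $\gamma$ is not inside it by (S3), so no segment of $e$ borders $C(v)$. Thus we have a solution of the original instance, a contradiction.
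\end{proof}

For an exposed wall $e=vc$, let
\[
\mu(e)=\min\{\rho(X) : c\in X,\ v\notin X\},
\]
and let $X(e)$ be an inclusion-minimal set attaining this minimum. It induces a connected graph.

\begin{lemm}\label{l-four}
Every exposed wall $e=vc$ satisfies $1\le\mu(e)\le4$, and $e$ is the only open wall between $v$ and $X(e)$.
\end{lemm}

\begin{proof}
Suppose $\mu(e)\ge5$. Delete $e$, block $c$, and give $v$ an anchor on $\lambda(e)$. This anchor is in $\Omega$, so $w(v)$ does not decrease, and the new instance is valid. In a solution of it, $C(c)$ is empty and all of $e$ borders $C(v)$. This solves the original instance, a contradiction.

So $\mu(e)\le4$. The other assertions follow from
\[
0\le\rho(X(e)+v)\le\mu(e)+4-5m(v,X(e)).\qedhere
\]
\end{proof}

Let $e=vc$ be exposed, and let $\lambda$ be either $e$ or $\lambda(e)$. Take the restriction to $X(e)$, and mark all ends of chords of $c$ that lie in $\lambda$. As $\mu(e)\ge1$, this instance is valid, so it has a solution. We call any such solution an \emph{$(e,\lambda)$-solution}. By Observation~\ref{o-int}, every $(e,\lambda(e))$-solution has the following property:
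\begin{itemize}
\item[(P)] each flank of $e$, together with the adjacent segment of $\lambda(e)$, borders $C(c)$ entirely or not at all.
\end{itemize}

\begin{lemm}\label{l-glue}
Let $e=vc$ be an exposed wall.
\begin{itemize}
\item[(a)] There is no $(e,e)$-solution in which $C(c)$ is empty or is the whole region $c$.
\item[(b)] There is an exposed wall other than $e$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $X=X(e)$. If (a) fails, take an $(e,e)$-solution showing this. If (b) fails, take any $(e,\lambda(e))$-solution. In both cases (P) holds.

Form the residual instance on $H-X$, with a different rule for the wall $e$. Mark every end of a chord of $v$ that lies on $e$ and faces $C(c)$. In each maximal interval of $e$ that does not border $C(c)$, give $v$ one anchor, placed on $\lambda(e)$. This is possible by (P).

The new anchors are in $\Omega$, and by Observation~\ref{o-int} the new marks lie in a single gap. So $w(v)$ decreases by at most $1$. Let $\rho'$ be the new potential. If $v\notin Y$, then $\rho'(Y)\ge\rho(X\cup Y)-\rho(X)\ge0$ by the choice of $X$. If $v\in Y$, then
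\[
\rho'(Y)\ge\rho(Y)-5\bigl(m(X,Y)-1\bigr)-1=\rho(X\cup Y)-\mu(e)+4\ge0.
\]
So this instance has a solution. We show that, with the cores on $X$, it solves the original instance. The walls other than $e$ that leave $X$ are handled as in any residual instance.

Condition (S1) is inherited. Condition (S4) holds because two disjoint forests are joined by at most the one edge $e$. An interval of $e$ that is maximal among those not bordering $C(c)$ contains an anchor and no mark of $v$. It therefore borders $C(v)$ entirely, which gives (S2). The hot ends of chords of $v$ on $e$ were marked, so (S3) holds at $v$.

For (S3) at $c$, consider a chord inside $C(c)$ with an end on $e$ that faces $C(v)$. It suffices to show that this end was marked in the instance on $X$. For an $(e,e)$-solution this is clear. In the other case, an unmarked end lies on a flank, and this flank borders $C(c)$. Let $\gamma$ be the chord bounding $\Omega$ that cuts off this flank. By (P), its end on $e$ has been marked. Its other end is also a mark, since $e$ is the only exposed wall. So $\gamma$ is not inside $C(v)$. As $C(v)$ contains $r$, it does not border the flank, and the end in question cannot face $C(v)$.

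Thus the original instance has a solution, a contradiction.
\end{proof}

\begin{lemm}\label{l-three}
Every exposed wall $e=vc$ satisfies $\mu(e)\le3$.
\end{lemm}

\begin{proof}
Suppose $\mu(e)=4$, and let $X=X(e)$. In each of three cases we find an $(e,e)$-solution that contradicts Lemma~\ref{l-glue}(a).

Suppose $c$ has an anchor. Then $w(c)\le4$, so $X=\{c\}$, $w(c)=4$, and $c$ has no mark in the original instance. Take the whole region $c$ as its core.

Suppose $c$ has no anchor and $\rho(Y)\ge3m(c,Y)$ for all $Y\subseteq X\setminus\{c\}$. Set $C(c)=\emptyset$. By~\eqref{e-resI}, applied within $X$, the residual instance on $X\setminus\{c\}$ is valid. Take a solution of it.

Finally, suppose some $Y\subseteq X\setminus\{c\}$ has $\rho(Y)\le3k-1$, where $k=m(c,Y)$. Then $k\ge1$ and
\[
4\le\rho(Y+c)\le w(c)-2k-1.
\]
Hence $k=1$, $w(c)=7$ and $\rho(Y+c)=4$. So $X=Y+c$, and $c$ has no anchor or mark in the original instance. Solve the restriction to $Y$. If the open wall between $c$ and $Y$ borders a core, set $C(c)=\emptyset$. Otherwise take the whole region $c$ as its core. All hot ends of chords of $c$ then lie on $e$, so (S3) holds.
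\end{proof}

\subsection*{The last configuration}

By Lemmas~\ref{l-exp} and~\ref{l-glue}(b), there are two exposed walls $e_1=vc_1$ and $e_2=vc_2$. Let $X_i=X(e_i)$ and $U=X_1\cup X_2\cup\{v\}$. By Lemma~\ref{l-four},
\[
0\le\rho(U)=w(v)+\mu(e_1)+\mu(e_2)-10-\rho(X_1\cap X_2)-5m(X_1\setminus X_2,X_2\setminus X_1).
\]
We have $w(v)\le4$ and, by Lemma~\ref{l-three}, $\mu(e_i)\le3$. Hence $w(v)=4$, $\rho(U)=0$, and the last two terms vanish. Lemma~\ref{l-gap} now gives $U=V(H)$ and $X_1\cap X_2=\emptyset$. So $H[X_1]$ and $H[X_2]$ are the components of $H-v$, and $e_1$ and $e_2$ are the only open walls at $v$.

Since $w(v)=4$, the region $v$ has no mark, and all its anchors are in $\Omega$. Every live chord of $v$ therefore joins $e_1$ to $e_2$. If there are live chords, then exactly one of them, say $\gamma$, bounds $\Omega$, and it separates the others from $r$. For $i=1,2$, take an $(e_i,\lambda(e_i))$-solution.

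Suppose $\gamma$ exists and both its ends face cores. Set $C(v)=\Omega$. By (P), the flank of $e_i$ borders $C(c_i)$, so (S2) holds. No live chord is inside $C(v)$, and every end of a chord of $c_i$ that faces $C(v)$ was marked. So (S3) holds.

Otherwise, either $v$ has no live chord, or we may assume that the end of $\gamma$ on $e_1$ does not face $C(c_1)$. By (P), the segments of $e_1$ that border $C(c_1)$ all lie in $\lambda(e_1)$. Replace the cores on $X_2$ by an $(e_2,e_2)$-solution, and take the whole region $v$ as its core. Then (S2) holds. No live chord of $v$ is hot at its end on $e_1$. For $i=1,2$, every end on $e_i$ of a chord inside $C(c_i)$ was marked. So (S3) holds.

In both cases (S1) is immediate. Condition (S4) holds because $e_1$ and $e_2$ are bridges of $H$. We have solved the instance, a contradiction. This completes the proofs of Lemma~\ref{l-core} and Theorem~\ref{t-main}.

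\end{document}
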